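\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\RM}{\mathbb{R}\overline{\mathcal{M}}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ch}{\mathfrak{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Algebraic trajectories without convexity}
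\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To\"en and Vezzosi count the stable maps that are invariant under a vector field $\nu$ on a variety $X$. They prove a splitting formula for the resulting ``Morse differential'' $d$ when $X$ is convex and the zeros of $\nu$ are simple. We remove both hypotheses. For any vector field on a smooth projective variety we construct virtual classes on the moduli of trajectories, prove the splitting formula in all genera, and obtain a quadratic equation for $d$ with no boundary term. We then compute the invariants from those of a fixed locus and finitely many correspondences. When the zeros are simple this gives $d$ in closed form, and we show that the dynamical Zeta function is either $1$ or transcendental. In particular, the rationality question of To\"en and Vezzosi has a negative answer.
\end{abstract}

\maketitle
\tableofcontents

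\section*{Introduction}

Let $X$ be a smooth projective variety with a vector field $\nu$. In \cite{TV}, To\"en and Vezzosi lift $\nu$ to the derived stack $M_{g,n,\beta}$ of stable maps and study its derived zero locus $Z_{g,n,\beta}$, a compact moduli of \emph{algebraic trajectories}. This stack need not be quasi-smooth. In place of a virtual class they attach to it an Euler series, a rational function of $t$ that may have a pole at the relevant value $t=-1$. Their splitting formula \cite[Prop.~3.1.3]{TV} assumes that $X$ is convex and that the zeros of $\nu$ are simple. Genus $0$ trajectories with one, two and three marked points then define tensors $e$, $d$ and $f$ on the space spanned by the zeros, and the formula reads
\begin{equation}\label{split}
d*d+e*f+f*e=d^{\infty}.
\end{equation}
Here $*$ is contraction and $d^\infty$ counts decomposed trajectories. The purpose of this paper is to prove (\ref{split}) for all pairs $(X,\nu)$, to eliminate the unknown $d^\infty$, and to compute the remaining terms.\\

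We begin by constructing a virtual class in $CH_0(Z_{g,n,\beta})$ (Definition \ref{dvir}). It agrees with the value at $t=-1$ of the Euler series whenever $Z_{g,n,\beta}$ is quasi-smooth (Proposition \ref{pcomp}). The semisimple part of $\nu$ cuts out a quasi-smooth stack, and the nilpotent part moves the Euler class of this stack onto the zero locus in a unique way. When the zeros of $\nu$ are degenerate or not isolated, the space they span has to be replaced by the Chow group of the smooth variety $F\subset X$ where the semisimple part vanishes. With this change, (\ref{split}) and its analogues in all genera hold with no hypothesis (Theorem \ref{tsplit}). Moreover (Theorem \ref{tquad})
\begin{equation}\label{quad}
(1+d)*(1+d)=f*(\eps-e),
\end{equation}
where $\eps$ is the total Chern class of $F$.

In Section \ref{secapp} we express all these invariants through those of $F$ with the zero vector field and a single correspondence $A$ on $F$, which is a \emph{finite} combination of logarithms $\log(1-z^\beta)$ (Theorem \ref{tgraph}). For simple zeros $A$ is a matrix, and Corollary \ref{cclosed} gives
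$$2e=y\log y+Ay,\qquad 1+d=\big(1-A-\diag(\log y)\big)^{-1},\qquad y=\eps+e.$$
Thus finitely many rational numbers determine the theory in all degrees and genera.

We end with the Zeta function of \cite[\S 3.2]{TV}, whose rationality is raised there as a question. For our virtual classes, and any $X$ on which the zeros of $\nu$ are simple, it is transcendental unless $\nu$ has no zero and the function equals $1$ (Theorem \ref{tzeta}). It follows that the original series, with its variable $t$, is transcendental for every convex $X$ and every $\nu$ with a nonempty set of zeros, all simple. We do not settle this question for degenerate zeros, and we do not treat general foliations.\\

Several ingredients come from earlier work. Virtual Euler classes were introduced in \cite{FG,CFK}. For $\nu=0$ the identities of Section \ref{secsplit} follow from Behrend's axioms \cite{Be}. They belong to Gromov--Witten theory twisted by the virtual tangent bundle, where our pairing already occurs; see \cite{CG}, and \cite{GH} for the total Chern class. The description of fixed stable maps by graphs goes back to \cite{Ko,GP}. It was extended to arbitrary $\Gm$-actions by Musta\c{t}\u{a} and Musta\c{t}\u{a} \cite{MM}, who use moduli of broken orbits to reduce Gromov--Witten invariants to those of the fixed locus. We sum over graphs as in \cite{Ma,Ge,BH}. The closest computation is that of Kannan and Song \cite{KS}, for Serre characteristics of fixed loci when there are finitely many fixed points and invariant curves. Here invariant curves may move in obstructed families, and these are dealt with in \S\ref{secbroken}. The standard facts we use are stated in the Appendix.\\

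\textbf{Conventions.} We work over $\mathbb{C}$. The variety $X$ is smooth, projective, connected and of positive dimension, with an ample line bundle $L$. We denote by $N\subset H_2(X,\QQ)$ the monoid of curve classes and set $|\beta|=L\cdot\beta$. Generating series lie in the completed monoid ring, with monomials $z^\beta$. Chow groups have rational coefficients and fibre products are derived. A zero is \emph{simple} if the linear part of $\nu$ there is invertible.

\section{Zeros of induced vector fields}

In this section we place the zero locus of the induced vector field inside a quasi-smooth stack with the same group of zero-cycles. This yields the virtual class.

\subsection{Recollections and the group of a vector field}

Put $M_{g,n,\beta}=\RM_{g,n}(X,\beta)$. To \emph{glue} two marked points is to pull back the diagonal of $X$ along the corresponding evaluation maps. We call \emph{admissible} a finite disjoint union of stacks obtained from products of the $M_{g,n,\beta}$ by gluing. Examples are $X=M_{0,3,0}$ and the boundary stack of \cite[\S 3.1]{TV},
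\begin{multline*}
M^\infty_\beta=\coprod_{\beta_1+\beta_2=\beta}(M_{0,2,\beta_1}\times_XM_{0,2,\beta_2})\\
\sqcup(M_{0,1,\beta_1}\times_XM_{0,3,\beta_2})\sqcup(M_{0,3,\beta_1}\times_XM_{0,1,\beta_2}).
\end{multline*}
An admissible stack $M$ is a proper quasi-smooth Deligne--Mumford stack with projective coarse space, and $\Aut^0(X)$ acts on it. The derivative of this action along $\nu$ is the induced vector field of \cite[\S 1.2]{TV}. We denote its derived zero locus by $Z(M)$, and put $Z_{g,n,\beta}=Z(M_{g,n,\beta})$ and $Z_0=Z(X)$. At a point $x$ of $Z(M)$ the field has a linear part $\theta$, and
\begin{equation}\label{tangent}
\T_{Z(M),x}\simeq \mathrm{fib}(\theta:\T_{M,x}\to\T_{M,x}).
\end{equation}

Let $G\subset\Aut^0(X)$ be the Zariski closure of the flow of $\nu$, a connected commutative group. A point of $M$ is called fixed by a subgroup if its image in the coarse space is. A trajectory that is constant in the coarse space is constant in an \'etale chart, so the points of $Z(M)$ are exactly the $G$-fixed points.

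By Rosenlicht's decomposition (see \cite{Br}), $G=G_{\rm aff}G_{\rm ant}$, where $G_{\rm aff}$ is the largest connected affine subgroup and $\OO(G_{\rm ant})=\mathbb{C}$. Let $T$ be the maximal torus of $G_{\rm aff}$ and $S=TG_{\rm ant}$. Then $G/S$ is unipotent. The group $G_{\rm ant}$ has no nontrivial linear representation. If it fixes a point of a connected reduced scheme, it therefore acts trivially on the jets at that point, and hence on the scheme.

\begin{df}
We denote by $M^\circ$ the union of the connected components of the derived fixed locus $M^T$ that contain an $S$-fixed point. We put $F=X^\circ$.
\end{df}

The stack $M^\circ$ is proper and quasi-smooth, $F$ is smooth, and the points of $M^\circ$ are exactly the $S$-fixed points of $M$. There are two cases. If $\nu$ has a zero, then $G_{\rm ant}$ is trivial, $T$ is generated by the semisimple part of $\nu$, and $M^\circ=M^T$. If $\nu$ has no zero, Borel's fixed point theorem for $G/S$ shows that $F$ is empty. Then $M^\circ$ is empty whenever $M$ has an evaluation map to $X$.

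\subsection{The virtual class}

\begin{prop}\label{pzero}
Let $M$ be admissible.
\begin{enumerate}
\item The map $Z(M^\circ)\to Z(M)$ is an equivalence.
\item The direct image $CH_0(Z(M))\to CH_0(M^\circ)$ is an isomorphism.
\item The stack $Z(M)$ is quasi-smooth if and only if $M^\circ$ is smooth.
\end{enumerate}
\end{prop}

\textit{Proof.} (1) Let $x\in Z(M)$. A connected finite cover of $G$ acts on $H^i(\T_{M,x})$, with image the Zariski closure of $\exp(\mathbb{C}\theta)$. The maximal torus of this image is generated by the semisimple part of $\theta$. It is also the image of the cover of $T$, since the anti-affine part acts trivially. So $\theta$ is nilpotent on the weight zero part $H^i(\T_{M^\circ,x})$ and invertible on the other weight spaces. By (\ref{tangent}), the surjective closed immersion $Z(M^\circ)\to Z(M)$ is \'etale, hence an equivalence.

(2) We may pass to reduced coarse spaces, where $G$ acts through the unipotent group $G/S$. By \cite[Thm.~1]{FMSS}, if a connected solvable linear group acts on a scheme, then $CH_0$ is generated by the fixed points, with relations the divisors of eigenfunctions on invariant curves. For a unipotent group eigenfunctions are invariant, so they are constant on any curve that is not pointwise fixed. Thus generators and relations both come from $Z(M)$.

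(3) By (1) and (\ref{tangent}), $H^2(\T_{Z(M),x})$ is the cokernel of a nilpotent endomorphism of $H^1(\T_{M^\circ,x})$. It vanishes exactly when $M^\circ$ is smooth at $x$. The non-smooth locus of $M^\circ$ is closed and invariant, so by Borel's theorem it is empty or meets $Z(M)$. \hfill $\Box$\\

For $M=X$ the proof shows that the zeros of $\nu$ are all simple if and only if $F$ is finite, and then $F=Z_0$.

For a proper quasi-smooth stack $Y$ we write $c(Y)=c(\T_Y)\cap[Y]^{vir}$ for its total virtual Chern class, and $\chi(Y)$ for the degree of $c(Y)$.

\begin{df}\label{dvir}
The \emph{virtual class} $[Z(M)]^{vir}\in CH_0(Z(M))$ is the unique class whose image in $CH_0(M^\circ)$ is the zero-dimensional part of $c(M^\circ)$.
\end{df}

\begin{prop}\label{pcomp}
If $Z=Z(M)$ is quasi-smooth, this is its usual virtual class. In that case the Euler series of \cite[Def.~2.2.3]{TV} is a Laurent polynomial, and its value at $t=-1$ is the homology class of $[Z]^{vir}$.
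\end{prop}

\textit{Proof.} By Proposition \ref{pzero}, $Z$ is the derived zero locus of a section of the tangent bundle of the smooth stack $M^\circ$. Its usual virtual class is the localized top Chern class, which maps to the zero-dimensional part of $c(M^\circ)$.

Let $v$ be the virtual dimension of $M$ and $\tau$ the Riemann--Roch transformation. For a section of $\T_M$ the Todd factors in the definition of the Euler series cancel, and the series is
$$(-1)^v\sum_i\tau\big(\mathcal{E}xt^i_{\OO_M}(\OO_Z,\det\LL_M)\big)\,t^i.$$
The stacks $M$ and $Z$ are quasi-smooth of virtual dimensions $v$ and $0$. By duality, $\underline{Hom}_{\OO_M}(\OO_Z,\det\LL_M)$ is therefore $\mathcal{K}[-v]$ for a line bundle $\mathcal{K}$ on $Z$. The sum is thus finite, and its value at $-1$ is $ch(\mathcal{K})Td(\T_Z)\cap[Z]^{vir}$. This equals $[Z]^{vir}$ for dimension reasons. \hfill $\Box$\\

\begin{rmk}
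\begin{enumerate}
\item \emph{Quasi-smoothness can fail for simple zeros on a surface. Let $\Gm$ act on the Hirzebruch surface $\mathbb{F}_2$ with tangent weight $1$ and normal weight $-1$ at a fixed point of the $(-2)$-curve. The four fixed points are isolated, but $H^1$ of the normal bundle of this curve has weight zero. In such cases we do not claim that $[Z]^{vir}$ is a value of the Euler series.}
\item \emph{One cannot use $M$ in place of $M^\circ$. For $X=\PP^1$, $\nu=x\partial_x$ and $M=M_{1,1,0}$, the stack $Z(M)$ is quasi-smooth of degree $2\chi(\Mb_{1,1})=5/6$, whereas $\chi(M)=11/12$.}
\end{enumerate}
\end{rmk}

\section{The splitting formula in general}\label{secsplit}

We now prove (\ref{split}) and (\ref{quad}). If $\nu$ has no zero, then $F$ is empty and both read $0=0$. So we assume in this section that $\nu$ has a zero, which gives $M^\circ=M^T$.

\subsection{Gluing trajectories}

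\begin{df}
The \emph{trajectory classes} of $\nu$ are
$$\Phi_{g,n,\beta}=ev_*c(M^\circ_{g,n,\beta})\in CH_*(F^n),\qquad \Phi_{g,n}=\sum_\beta\Phi_{g,n,\beta}z^\beta.$$
We put $e=\Phi_{0,1}$, $d=\Phi_{0,2}$, $f=\Phi_{0,3}$ and $d^\infty=\sum_\beta ev_*c((M^\infty_\beta)^\circ)z^\beta$.
\end{df}

Proposition \ref{pzero} identifies $CH_0(F^n)$ with $CH_0(Z_0^n)$, and the zero-dimensional part of $\Phi_{g,n,\beta}$ with $ev_*[Z_{g,n,\beta}]^{vir}$. The same applies to $d^\infty$.

For $x\in CH_*(F^n\times F^2)$ we define the \emph{contraction}
$$\tr x=p_*\big(c(\T_F)^{-1}\cap\Delta^!x\big)\in CH_*(F^n),$$
where $\Delta$ is the diagonal of $F$ and $p:F^n\times F\to F^n$ is the projection. We write $x*x'$ for the contraction of the last factor of $x$ with the first factor of $x'$. Contractions along disjoint pairs of factors commute. Hence $*$ makes $CH_*(F^2)$ an associative ring, with unit $1=\Delta_*c(F)$. With $\eps=c(F)$, the class $x*\eps$ is the direct image of $x$ under the projection forgetting the last factor.

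\begin{thm}\label{tsplit}
Let $M$ be obtained from $\prod_iM_{g_i,n_i,\beta_i}$ by gluing some pairs of marked points, and let $ev$ be the evaluation at the other points. Then $ev_*c(M^\circ)$ is the contraction of $\prod_i\Phi_{g_i,n_i,\beta_i}$ along the same pairs. In particular (\ref{split}) holds for every pair $(X,\nu)$.
\end{thm}

\textit{Proof.} Suppose $k$ pairs are glued. Derived fixed loci commute with fibre products, so
$$M^T\simeq\Big(\prod_iM^T_{g_i,n_i,\beta_i}\Big)\times_{F^{2k}}F^k.$$
The tangent complex of $\Delta$ is $\T_F[-1]$. We apply formula (\ref{base}) of the Appendix to $\Delta^k$ and push forward, using that Gysin maps commute with proper direct images. Formula (\ref{split}) is the case of the components of $M^\infty_\beta$. \hfill $\Box$\\

For simple zeros $*$ is the usual contraction of tensors. If in addition $X$ is convex, Proposition \ref{pcomp} shows that we recover \cite[Prop.~3.1.3]{TV}.

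\subsection{A quadratic equation}

The boundary can be counted a second time, by forgetting a marked point. Call $(g,n,\beta)$ \emph{stable} if $\beta\neq0$ or $2g-2+n>0$. For such a triple put $M=M_{g,n,\beta}$. Let $\pi:\C\to M$ be the universal curve and $\xi:\N\to M$ its stack of nodes.

\begin{lem}\label{lcurve}
In $CH_*(M^T)$ we have
$$\pi_*c(\C^T)=(2-2g)\,c(M^T)+\xi_*c(\N^T).$$
\end{lem}

\textit{Proof.} We work over a connected component $Y$ of $M^T$. A finite cover of $T$ acts on the fibres of $\pi$. Call a branch \emph{moving} if its tangent line has nonzero weight. Write $\N^T=\N_0\sqcup\N_1\sqcup\N_2$, where $\N_i$ consists of the nodes with $i$ moving branches.

At a node with tangent lines $\T_1,\T_2$, the complex $\T_\pi$ has $\T_1\oplus\T_2$ in degree $0$ and $\T_1\otimes\T_2$ in degree $1$, while $\T_\xi=\T_1\otimes\T_2[-1]$. Taking weight zero parts, we see that $\N_1\to Y$ is finite \'etale and that $\N_2$ is open and closed in $\C^T$. We also obtain a decomposition
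$$\C^T=\C_0\sqcup P\sqcup\N_2.$$
Here $P$ consists of the smooth fixed points on moving branches, and is finite \'etale over $Y$. The part $\C_0$, where the weight zero part of $\T_\pi$ has rank $1$, is the union of the pointwise fixed components. It is smooth over $Y$ along $\N_1$, and elsewhere it is \'etale over $\C\times_MY$. So $\C_0\to Y$ is a family of nodal curves, with stack of nodes $\N_0$.

Let $C_0\subset C$ be the fibres over a point of $Y$. Formula (\ref{nodal}) of the Appendix, applied to $\C_0$, gives
$$\pi_*c(\C^T)=\big(2\chi(\OO_{C_0})+\deg P\big)c(Y)+\xi_*c(\N_0\sqcup\N_2).$$
Let $\delta_i$ be the number of nodes of $C$ in $\N_i$. The curve $C$ and its fixed locus have the same topological Euler characteristic, that is,
$$2-2g+\delta_0+\delta_1+\delta_2=2\chi(\OO_{C_0})+\delta_0+\deg P+\delta_2.$$
The coefficient of $c(Y)$ above is therefore $2-2g+\delta_1$. Since $\xi_*c(\N_1)=\delta_1c(Y)$, the lemma follows. \hfill $\Box$\\

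\begin{thm}\label{tquad}
For every stable triple,
\begin{align*}
\Phi_{g,n+1,\beta}*\eps={}&(2-2g)\Phi_{g,n,\beta}+\tfrac12\tr\Phi_{g-1,n+2,\beta}\\
&+\tfrac12\sum\Phi_{g_1,n_1+1,\beta_1}*\Phi_{g_2,n_2+1,\beta_2},
\end{align*}
where the sum runs over the ordered splittings of the genus, of the set of markings and of the class. In particular (\ref{quad}) holds for every pair $(X,\nu)$.
\end{thm}

\textit{Proof.} We have $\C\simeq M_{g,n+1,\beta}$ equivariantly. Ordering the branches of a node defines an \'etale double cover of $\N$, which is the disjoint union of the glued stacks indicated in the formula. The formula thus follows from Lemma \ref{lcurve} and Theorem \ref{tsplit}.

For $(g,n)=(0,2)$ it says that $f*\eps$ and $2d+d*d+f*e$ agree in all classes $\beta\neq0$. In class $0$ we have $\Phi_{0,3,0}*\eps=1$, while $d$ and $e$ have no constant term. This is (\ref{quad}). \hfill $\Box$\\

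\noindent\textbf{A double zero.} Take $X=\PP^1$ and $\nu=\partial_x$. Then $Z_0$ is a double point and $F=\PP^1$. In degree one $M_{0,2,1}=\PP^1\times\PP^1$, so $d_1=\eps\times\eps$ and $d_1*d_1=2d_1$. This is the equation found in \cite[\S 3.1]{TV} for $x\partial_x$. The classes $d_1$ and $d_1*d_1$ have degrees $4$ and $8$, so ordinary multiplication of the zero-dimensional parts would give the wrong answer.

\section{Applications}\label{secapp}

We first compute the trajectory classes, and then apply the result to the Zeta function. Until \S\ref{seczeta} we assume that $\nu$ has a zero.

\subsection{Broken lines}\label{secbroken}

Let $\Lambda$ be the character group of $T$. Weights of finite covers of $T$ lie in $\Lambda_\QQ$. We linearize $L$ and denote by $w:F\to\Lambda$ the weight of its fibres, a locally constant function.

A finite cover $T'$ of $T$ acts on the source of a fixed stable map $\varphi:C\to X$. A component with trivial action maps to $F$. Any other component is called a \emph{segment}. By stability it is not contracted, and its normalization is $\PP^1$, with weights $\lambda\neq0$ at $0$ and $-\lambda$ at $\infty$. On a segment we have
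\begin{equation}\label{moment}
w(\varphi(0))-w(\varphi(\infty))=(\deg\varphi^*L)\,\lambda.
\end{equation}
The \emph{weight} of a node is the sum of the weights of its two branches. A \emph{broken line} is a chain of segments joined at nodes of weight zero. By (\ref{moment}), $w$ is strictly monotone along a broken line. In particular such nodes cannot close up a cycle of segments.

Let $\Ch$ be the smooth Artin stack of chains of rational curves marked at both ends (see \cite{ACFW}). Its universal curve has a canonical $\Gm$-action, with weight $1$ at the first marking and nodes of weight zero. For $\lambda\in\Lambda_\QQ\setminus\{0\}$, let $Q_\lambda\subset\coprod_\beta M^T_{0,2,\beta}$ be the stack of broken lines marked at both ends, with weight $\lambda$ at the first. It is open and closed, because nodes of nonzero weight persist in the fixed locus. On its curves $T'$ acts through $\lambda$ and the canonical action. The tangent complex $E_\lambda$ of $Q_\lambda\to\Ch$ is the weight zero part of $R\pi_*\varphi^*\T_X$.

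\begin{df}
In $CH_*(F^2)[[N]]$ we set
$$A_\lambda=\sum_\beta ev_*\big(c(E_\lambda)\cap[Q_{\lambda,\beta}]^{vir}\big)z^\beta,\qquad B_\lambda=\sum_\beta ev_*c(Q_{\lambda,\beta})z^\beta,$$
and $A=\sum_\lambda A_\lambda$.
\end{df}

Exchanging the two markings exchanges $A_\lambda$ and $A_{-\lambda}$, so $A$ is symmetric. The next lemma says that $A_\lambda$ is a virtual count of unbroken lines.

\begin{lem}\label{lbroken}
We have $B_\lambda=A_\lambda+A_\lambda^{*2}+A_\lambda^{*3}+\cdots$.
\end{lem}

\textit{Proof.} We drop the index $\lambda$. On the universal chain the canonical action trivializes $\omega_\pi^\vee(-0-\infty)$. Since $\T_\Ch=R\pi_*\T_\pi(-0-\infty)[1]$, the triangle (\ref{triangle}) gives $[\T_\Ch]=[\xi_*\mathcal{L}]-[\OO]$. Here $\xi:\Ch^2\to\Ch$ is the gluing map and $\mathcal{L}$ is its normal bundle.

The pull-back of $\xi$ to $Q$ is $Q\times_FQ=\coprod_PD_P$, where $P$ runs over the components of $F$ and $D_P=Q\times_PQ$. A broken line has at most one node over $P$. So $D_P\to Q$ is a quasi-smooth closed immersion of codimension one, that is, the derived zero locus of a section of a line bundle $\OO(D_P)$. Its normal bundle is $\mathcal{L}$. Hence $\xi_*\mathcal{L}$ pulls back to $\sum_P([\OO(D_P)]-[\OO])$, and
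$$c(\T_Q)=c(E)\prod_P\big(1+c_1(\OO(D_P))\big).$$
Expand the product and cap with $[Q]^{vir}$. The derived intersections of $k-1$ distinct divisors $D_P$ together form the $k$-fold product $Q\times_F\cdots\times_FQ$. On it, the normalization sequence expresses $[E]$ as the sum of the $k$ classes $[E]$ of the factors, minus $k-1$ copies of $[\T_F]$. These terms therefore contribute $A^{*k}$. \hfill $\Box$\\

For $\alpha\in\Lambda\setminus\{0\}$, let $b_\alpha$ be the largest integer dividing $\alpha$ in $\Lambda$. We write $A_\alpha(z^m)$ for the result of the substitution $z^\beta\mapsto z^{m\beta}$.

\begin{prop}\label{pcover}
For $\alpha\in\Lambda\setminus\{0\}$ the series $A_\alpha$ is a polynomial, and it vanishes for all but finitely many $\alpha$. Moreover
\begin{equation}\label{cover}
A=\sum_{\alpha\in\Lambda\setminus\{0\}}\ \sum_{m\geq1,\ (m,b_\alpha)=1}\frac1mA_\alpha(z^m).
\end{equation}
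In particular $A$ is a finite combination of series $\log(1-z^\beta)$, with coefficients in $CH_*(F^2)$.
\end{prop}

\textit{Proof.} By (\ref{moment}) the degree is bounded on $Q_\alpha$, so $A_\alpha$ is a polynomial. Let a line in $Q_\alpha$ start at $p$, and choose local coordinates at $p$ that are weight vectors. One of them pulls back to a nonconstant monomial on the first segment. So a positive integer multiple of $\alpha$ is a weight of $\T_{X,p}$, which leaves finitely many possibilities for $\alpha$.

Each $\lambda\neq0$ is uniquely of the form $\alpha/m$ with $(m,b_\alpha)=1$, namely with $m$ the order of $\lambda$ in $\Lambda_\QQ/\Lambda$. Consider $\rho:\Ch\to\Ch$, $C\mapsto C/\mu_m$. In the standard chart $[\mathbb{A}^r/\Gm^{r+1}]$ at a chain with $r$ nodes, $\rho$ raises all coordinates of $\mathbb{A}^r$ and of $\Gm^{r+1}$ to the power $m$. It is therefore flat and proper, of degree $m^r/m^{r+1}=1/m$.

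Composition with $C\to C/\mu_m$ defines a map
$$Q_\alpha\times_{\Ch,\rho}\Ch\longrightarrow Q_\lambda.$$
The kernel of $T'\to T$ acts trivially on $X$, and acts on the curves of $Q_\lambda$ through a surjection onto $\mu_m$. So every family in $Q_\lambda$ factors uniquely through the quotient, and our map is an isomorphism on truncations. It identifies $E_\lambda$ with the pull-back of $E_\alpha$, because $\OO_{C/\mu_m}$ is the invariant part of $\OO_C$. It is thus an equivalence. It multiplies curve classes by $m$, so flat pull-back and the projection formula give $A_\lambda=\frac1mA_\alpha(z^m)$.

This proves (\ref{cover}). The last assertion follows by inclusion-exclusion over the primes dividing $b_\alpha$. \hfill $\Box$\\

\subsection{A closed formula}

Let $W=(W_{g,n,\beta})$ be a family of symmetric classes in $CH_*(F^n)$, indexed by the stable triples. Define a new family by the finite sums
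$$\Sigma(W)_{g,n,\beta}=\sum_\Gamma\frac1{|\Aut\Gamma|}\tr_\Gamma\prod_vW_{g_v,n_v,\beta_v}.$$
Here $\Gamma$ runs over the connected graphs of total genus $g$ and class $\beta$, with $n$ labelled legs and stable vertices, and $\tr_\Gamma$ is the contraction along all edges. If $\Gamma$ has an edge, each $(|\beta_v|,g_v,n_v)$ is lexicographically smaller than $(|\beta|,g,n)$. So $\Sigma$ is a bijection.

Let $\Phi^F_{g,n,\beta}=ev_*c(\RM_{g,n}(F,\beta))$ be the trajectory classes of the zero vector field on $F$, with curve classes taken in $X$. Define $V$ by $\Sigma(V)=\Phi^F$. Finally, let $\widehat A$ be the family whose only nonzero terms are
$$\widehat A_{0,2}=A,\qquad\widehat A_{0,1}=A*\eps,\qquad\widehat A_{0,0}=\tfrac12\,\eps*A*\eps.$$

\begin{thm}\label{tgraph}
We have $\Phi=\Sigma(V+\widehat A)$.
\end{thm}

\textit{Proof.} Cut a fixed stable map at all its nodes of nonzero weight. Each piece is either a stable map to $F$, or a broken line whose marked points and cut points lie at its ends. We record this in a graph $\Gamma$ with one vertex for each piece. Half-edges at a vertex of the first kind have weight $0$. The two ends of a vertex of the second kind have opposite nonzero weights, and each is either a half-edge or \emph{free}. The weight of an edge, which is the sum of the weights of its halves, is nonzero.

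Marking a free end is an \'etale operation on fixed loci, as the tangent line there has nonzero weight. So the moduli of pieces are the stacks $\RM_{g_v,n_v}(F,\beta_v)$ and $Q_{\lambda,\beta_v}$. A line with two free ends appears in both $Q_\lambda$ and $Q_{-\lambda}$, which accounts for the factor $\frac12$ in $\widehat A$.

Let $Y_\Gamma$ be the fibre product of these moduli over $F$, along the edges. The tangent complex of the gluing map $Y_\Gamma\to M^T_{g,n,\beta}$ is the weight zero part of $\bigoplus\T_1\otimes\T_2[-1]$, summed over the edges, and so it vanishes. As the cutting is canonical, the \'etale map
\begin{equation}\label{decomp}
\coprod_\Gamma[Y_\Gamma/\Aut\Gamma]\longrightarrow M^T_{g,n,\beta}
\end{equation}
is bijective on points and on automorphism groups. It is therefore an equivalence. As in Theorem \ref{tsplit}, it follows that $\Phi$ is the sum over these graphs of the contractions of vertex classes $\Phi^F$ and $B_\lambda$, with $\eps$ inserted at the free ends.

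Now substitute $\Phi^F=\Sigma(V)$ and $B_\lambda=\sum_kA_\lambda^{*k}$. This replaces each vertex by a graph whose edges have weight zero. Conversely, expand $\Sigma(V+\widehat A)$ using $A=\sum A_\lambda$. A cycle of $A$-vertices with all edges of weight zero contributes a multiple of $\tr A_\lambda^{*k}$, which vanishes by (\ref{moment}). Every other graph arises from exactly one $\Gamma$, found by collapsing its edges of weight zero. The automorphism factors agree by the orbit-stabilizer formula. \hfill $\Box$\\

For simple zeros everything is explicit. Below, $\eps=(1,\dots,1)\in\QQ^F$, and products and logarithms of vectors are taken componentwise.

\begin{cor}\label{cclosed}
Suppose that the zeros of $\nu$ are simple. Put $y=\eps+e$, $H=A+\diag(\log y)$ and $K=(1-H)^{-1}$. Then $e$ is the unique solution without constant term of
\begin{equation}\label{eqe}
2e=y\log y+Ay,
\end{equation}
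and we have
$$1+d=K,\qquad f_{p_1p_2p_3}=\sum_{q\in F}y_q^{-1}K_{p_1q}K_{p_2q}K_{p_3q},$$
\begin{equation}\label{genusone}
\Phi_{1,0}=-\tfrac12\tr\log(1-H)-\tfrac1{12}\sum_{p\in F}\log y_p.
\end{equation}
\end{cor}

\textit{Proof.} Stable maps to $F$ are constant. The stratification of $\Mb_{g,n}$ shows that $V_{g,n,0}$ is the diagonal tensor $\sum_p(p,\dots,p)$ times the orbifold Euler characteristic of $\mathcal{M}_{g,n}$. This number is $(-1)^{n-3}(n-3)!$ in genus $0$ and $(-1)^n(n-1)!/12$ in genus $1$ \cite{HZ}. Thus the genus $1$ vertices have exponential generating function $-\frac1{12}\sum_p\log(1+x_p)$, and that of the genus $0$ vertices has gradient
$$\Psi(x)=(\eps+x)\log(\eps+x)-x+A(\eps+x).$$
A tree with one leg is a vertex carrying a collection of such trees. So $e=\Psi(e)$, which is (\ref{eqe}). This equation determines $e$ degree by degree.

After summing over the attached trees, a genus $0$ vertex with two remaining half-edges contributes $\Psi'(e)=H$. One with three contributes the diagonal tensor with entries $y_q^{-1}$. A tree with two legs is a nonempty path. A tree with three legs is a central vertex with three paths, possibly empty. A graph of genus $1$ is built on a genus $1$ vertex or on a cycle of length $k\geq1$, and the cycle contributes $\tr H^k/2k$. These are the three remaining formulas. \hfill $\Box$\\

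\noindent\textbf{The projective line.} For $X=\PP^1$ and $\nu=x\partial_x$ we have $A=-\log(1-z)\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The corollary extends the degree one computation of \cite{TV} to all degrees:
$$d=\begin{pmatrix}1&1\\1&1\end{pmatrix}z+\frac12\begin{pmatrix}7&5\\5&7\end{pmatrix}z^2+\cdots.$$

\subsection{Transcendence of the Zeta function}\label{seczeta}

We now allow $\nu$ to have no zero. Put
$$N_\beta=\deg[Z_{1,0,\beta}]^{vir},\qquad\zeta=\exp\Big(-\sum_{\beta\neq0}\frac{N_\beta}{|\beta|}z^\beta\Big).$$
Algebraicity and transcendence are understood over the field $\QQ(z)$ generated by the monomials. We use a form of Eisenstein's theorem on algebraic series.

\begin{lem}\label{leis}
If $\zeta$ is algebraic, only finitely many primes divide the denominators of the $N_\beta$.
\end{lem}

\textit{Proof.} Substitute $z^\beta s^{|\beta|}$ for $z^\beta$. Then $\Theta=-s\partial_s\log\zeta=\sum_m\Theta_ms^m$ is algebraic over $\QQ(z)(s)$, where $\Theta_m=\sum_{|\beta|=m}N_\beta z^\beta$. Let $R_0$ be the integral group ring of the lattice spanned by $N$. Let $P$ be a minimal polynomial of $\Theta$ with coefficients in $R_0[s]$, and let $\kappa s^k$ be the first nonzero term of $P'(\Theta)$.

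For $m>k$, the coefficient of $s^{m+k}$ in $P(\Theta)=0$ expresses $\kappa\Theta_m$ as a polynomial over $R_0$ in $\Theta_1,\dots,\Theta_{m-1}$. For almost all primes $\ell$, the element $\kappa$ is a unit and $\Theta_1,\dots,\Theta_k$ are integral for the $\ell$-adic Gauss valuation. By induction all the $\Theta_m$ are then integral. \hfill $\Box$\\

\begin{thm}\label{tzeta}
Suppose that the zeros of $\nu$ are simple.
\begin{enumerate}
\item If $\nu$ has a zero, there are an integer $j\geq1$ and a rational number $\kappa>0$ such that
$$\ell^2\sum_{|\beta|=2j\ell}N_\beta\equiv\kappa\pmod\ell$$
for all large primes $\ell$. Hence $\zeta$ is transcendental.
\item If $\nu$ has no zero, then for each $\beta$ we have $N_{\ell\beta}=(1+1/\ell)N_\beta$ for all large primes $\ell$. Hence $\zeta$ is either $1$ or transcendental.
\end{enumerate}
\end{thm}

\textit{Proof.} In both cases the last assertion follows from the first by Lemma \ref{leis}. We prove (1) in three steps.\\

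\noindent\textsf{The leading term of $A$.} Let $\alpha$ be a tangent weight at a point of $F$, and $Y$ the component of $X^{\ker\alpha}$ through this point. It is smooth, projective and of positive dimension, and $T/\ker\alpha=\Gm$ acts on it with finitely many fixed points. By \cite{BB}, exactly one of them, $p$, has only positive weights. Every other one is the end of a nonconstant orbit.

We order the values of $w$ on $Y$ in the direction of $\alpha$, and choose a fixed point $q\neq p$ with $w(q)$ maximal. By (\ref{moment}), all orbits ending at $q$ start at $p$, and all lines of $Q_\alpha$ from $p$ to $q$ are unbroken. On such a line $\varphi^*\T_Y$ is a sum of equivariant line bundles with positive weights at $0$, so its $H^1$ has only positive weights. The normal bundle of $Y$ has no $\ker\alpha$-invariants. This part of $Q_\alpha$ is therefore smooth. It is the weighted projective stack of the Bia{\l}ynicki-Birula cell flowing to $q$, whose Euler characteristic is positive. Hence $(A_\alpha)_{pq}=(B_\alpha)_{pq}$ is a nonzero monomial.

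From now on we specialize $z^\beta$ to $s^{|\beta|}$. Let $j$ be the least order in $s$ of the matrices $A_\alpha$, for $\alpha\in\Lambda\setminus\{0\}$, and write $A=as^j+\cdots$. By (\ref{moment}), a given entry in a given degree comes from at most one weight. So $a$ is a nonzero symmetric rational matrix with zero diagonal. Put $r=a\eps$. Then $e=rs^j+\cdots$.\\

\noindent\textsf{Reduction modulo $\ell$.} Let $\ell\geq5$ be a prime that divides neither $b_\alpha$ nor a denominator of $A_\alpha$, for any of the finitely many nonzero $A_\alpha$. Let $R\subset\QQ[s]/(s^{2j\ell+1})$ be the subring of sums $\sum c_is^i$ with $v_\ell(c_i)\geq-i/(j\ell)$. Dividing by the ideal where all these inequalities are strict gives a ring homomorphism
$$R\to\mathbb{F}_\ell[\sigma]/(\sigma^3),\qquad x=\sum c_is^i\longmapsto\bar x=c_0+\ell c_{j\ell}\,\sigma+\ell^2c_{2j\ell}\,\sigma^2.$$
Let $\mathfrak{a}\subset R$ be the ideal of elements of order at least $j$. By (\ref{cover}), $A$ has entries in $\mathfrak{a}$ and $\bar A=a\sigma$.

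We claim that for any square matrix $J=J_1s^j+\cdots$ with entries in $\mathfrak{a}$, the element $\tr\log(1-J)$ lies in $\mathfrak{a}$, and
\begin{equation}\label{log}
\overline{\tr\log(1-J)}=-\tr\big(\bar J+\tfrac12\bar J^2\big)-(\tr J_1)\,\sigma.
\end{equation}
Indeed, consider the terms $\tr J^k/k$ for $k\leq2\ell$. Those with $\ell\nmid k$ reduce to $\tr\bar J^k/k$, which vanishes for $k\geq3$. The term $k=2\ell$ is $\tr(J_1^{2\ell})s^{2j\ell}/2\ell$, and reduces to zero. For $k=\ell$, write $J=J'+J''$, where $J'$ is the part of degree less than $j\ell$ and is thus $\ell$-integral. Modulo $s^{2j\ell+1}$,
$$\tr(J^\ell)/\ell=\tr(J'^{\,\ell})/\ell+\tr(J'^{\,\ell-1}J'').$$
Both summands lie in $R$. The second reduces to zero because $J'$ does. The first reduces to $\tr(J_1^\ell)\sigma=(\tr J_1)\sigma$. This proves the claim.\\

\noindent\textsf{The coefficient of $\sigma^2$.} By the claim, the map $\Psi$ in the proof of Corollary \ref{cclosed} preserves $\mathfrak{a}^F$. Iterating it from $0$, we find that $e$ and $u=\log y$ lie in $\mathfrak{a}^F$. Formulas (\ref{log}) and (\ref{eqe}) give
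$$\bar u=\bar e-\tfrac12\bar e^{\,2}+r\sigma,\qquad2\bar e=(\eps+\bar e)\bar u+\sigma a(\eps+\bar e).$$
Solving order by order,
$$\bar e=2r\sigma+(4r^2+2ar)\sigma^2,\qquad\bar u=3r\sigma+(2r^2+2ar)\sigma^2.$$
As $a$ is symmetric, the entries of $2r^2+2ar$ add up to $4\sum r_p^2$. We apply (\ref{log}) to $H$ and use that $a$ has zero diagonal. The coefficient of $\sigma^2$ in the reduction of (\ref{genusone}) is then
\begin{align*}
\kappa&=\Big(\frac12-\frac1{12}\Big)\,4\sum_pr_p^2+\frac14\tr\big(a+\diag(3r)\big)^2\\
&=\frac{47}{12}\sum_pr_p^2+\frac14\sum_{p,q}a_{pq}^2.
\end{align*}
This number is positive and independent of $\ell$, which proves (1).\\

\noindent\textsf{Fields without zeros.} Now $S$ has no fixed point on $X$. A connected cover of $S$ acts without fixed points on the source of any $\varphi\in M^\circ_{1,0,\beta}$. So the source is smooth, and $\varphi$ is an \'etale cover of an $S$-orbit of genus one. Conversely, every such cover is $S$-fixed. The torus acts trivially on these curves, so $M^\circ_{1,0,\beta}$ is open and closed in $\RM_{1,0}(X^T,\beta)$.

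If there is no such orbit, all $N_\beta$ vanish. Otherwise let $S/S_x$ be one. The stabilizer $S_x$ is affine, because it acts faithfully on the jets of $X$ at $x$. It contains $S_{\rm aff}$, which acts trivially on a curve of genus one. Hence $S_x^0=S_{\rm aff}$. The orbit maps $S/S_{\rm aff}\to X$ are parametrized by $X^{S_{\rm aff}}$, so their degrees are bounded by some integer $D$. This bounds both the degree of the orbit and the order of $S_x/S_x^0$.

Let $\ell>\max(D,|\beta|)$, and let $\widetilde M\to M^\circ_{1,0,\beta}$ be the stack of connected \'etale covers $h:C'\to C$ of degree $\ell$ of the source. A curve of genus one has $\ell+1$ such covers, each with $\ell$ automorphisms. So this map is proper and \'etale of degree $(\ell+1)/\ell$. It remains to show that composition defines an equivalence $\widetilde M\to M^\circ_{1,0,\ell\beta}$.

A point of the target covers an orbit of some class $\gamma$ with some degree $m$, where $m|\gamma|=\ell|\beta|$. Thus $\ell$ divides $m$ exactly once. The deck group is abelian, so the cover factors uniquely through a quotient of degree $\ell$. Our map is therefore bijective on points and on automorphism groups.

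Let $\mathcal{V}$ be the normal bundle of $\varphi$ in $X^T$. The tangent map is
$$R\Gamma(C,\mathcal{V})\longrightarrow R\Gamma(C,\mathcal{V}\otimes h_*\OO),$$
and $h_*\OO/\OO$ is a sum of line bundles $\eta$ of order $\ell$. The bundle $\mathcal{V}$ is induced by a representation of the commutative group $S_x$ on which $T$ acts trivially. The characters of this representation are trivial on $S_x^0$. So $\mathcal{V}$ is an iterated extension of line bundles of order at most $D$. Hence $R\Gamma(C,\mathcal{V}\otimes\eta)=0$, and the map is \'etale. \hfill $\Box$\\

\begin{cor}
The series $Z(X,\nu;(t,z))$ of \cite[\S 3.2]{TV} is transcendental over $\QQ(t,z)$ in each of the following cases.
\begin{enumerate}
\item $X$ is convex, $\nu$ has a zero, and all its zeros are simple.
\item $X$ is an elliptic curve and $\nu\neq0$.
\end{enumerate}
\end{cor}

\textit{Proof.} In case (1) the $Q_\lambda$ are open in fixed loci of smooth stacks, so $M^\circ_{1,0,\beta}$ is smooth by (\ref{decomp}). In case (2) it is the smooth stack of \'etale covers of $X$, and $N_{[X]}=1$. In both cases $\zeta$ is transcendental by Theorem \ref{tzeta}.

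By Propositions \ref{pzero} and \ref{pcomp}, the coefficients of $Z(X,\nu;(t,z))$ are Laurent polynomials in $t$, and its value at $t=-1$ is $\zeta$. Suppose it satisfied a polynomial equation. We could clear denominators, divide by the largest possible power of $t+1$, and set $t=-1$. This would give a nontrivial equation for $\zeta$. \hfill $\Box$\\

\section{Appendix: Chern classes, fixed loci and nodal curves}

We state here the standard results used above.\\

\noindent\textbf{Virtual Chern classes.} Let $Y$ be a proper quasi-smooth Deligne--Mumford stack. Let $i:B'\to B$ be a Deligne--Mumford morphism between smooth Artin stacks, and $Y'=Y\times_BB'$. Then $[Y']^{vir}=i^![Y]^{vir}$ \cite{Kh1}, and consequently
\begin{equation}\label{base}
c(Y')=c(\T_i)\cap i^!c(Y).
\end{equation}
The class $c(Y)$ is also compatible with products and \'etale pull-backs. If $Y$ is smooth, $\chi(Y)$ is its orbifold Euler characteristic. The dualizing complex of $Y$ is a line bundle shifted by the virtual dimension \cite[\S 2.2]{AG}. For a perfect complex $\mathcal{K}$ we have $\tau(\mathcal{K})=ch(\mathcal{K})Td(\T_Y)\cap[Y]^{vir}$ \cite[\S 6]{Kh2}.\\

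\noindent\textbf{Fixed loci.} Let a torus $T$ act on $Y$. We write $Y^T$ for the homotopy fixed stack of a sufficiently divisible finite cover $T'\to T$. By \cite[App.~A]{AKLPR}, it is a closed derived substack, independent of $T'$, whose points are the fixed points. Its tangent complex is the weight zero part of $\T_Y$. So it is quasi-smooth, and it is smooth if $Y$ is. Homotopy fixed points are limits, so they commute with fibre products, and with mapping stacks from a source with trivial action.\\

\noindent\textbf{Nodal curves.} Let $\pi$ be the universal prestable curve, $\iota$ the inclusion of its nodes, and $\xi=\pi\iota$. The map $\iota$ is a regular immersion of codimension two, and $\xi$ is unramified with normal bundle $\mathcal{L}=\T_1\otimes\T_2$. By \cite[\S 5]{Mu}, $\Omega_\pi$ is the product of $\omega_\pi$ with the ideal of the nodes, and $\iota^*\omega_\pi$ is $2$-torsion. Dualizing gives a triangle
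\begin{equation}\label{triangle}
\omega_\pi^\vee\longrightarrow\T_\pi\longrightarrow\iota_*\mathcal{L}[-1].
\end{equation}
Riemann--Roch without denominators \cite[\S 15.3]{Fu} gives
$$c(\T_\pi)=1-c_1(\omega_\pi)+\iota_*c(\mathcal{L})^{-1}.$$
By (\ref{base}), a family of nodal curves $\C\to Y$, with fibre $C$ and stack of nodes $\N$, therefore satisfies
\begin{equation}\label{nodal}
\pi_*c(\C)=2\chi(\OO_C)\,c(Y)+\xi_*c(\N).
\end{equation}
For disconnected fibres one adds over the components, after an \'etale cover of $Y$.

Mapping stacks turn the gluing of curves into fibre products over $X$. This identifies the pull-backs of the boundary maps of prestable curves with our glued stacks. Finally, the natural map from the universal curve over $M_{g,n,\beta}$ to $M_{g,n+1,\beta}$ is an equivalence. It is an isomorphism on truncations by \cite[Cor.~4.6]{BM}. It is \'etale because the corresponding map for prestable curves is \'etale \cite{Be}, and inserting a contracted rational component does not change $R\Gamma(C,\varphi^*\T_X)$.

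\end{document}
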